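\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Alg}{\mathrm{Alg}}
\begin{document}
\title{Cohomology algebras of K\"ahler manifolds\\ and the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The cohomology algebra of a compact K\"ahler manifold carries a polarized Hodge structure. Voisin showed in \cite{V08} that this is a strong topological constraint, even among symplectic manifolds with the Lefschetz property. One would like to know what else is needed for an algebra to come from K\"ahler geometry.

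The main test objects in \cite{V08} are the projective bundles $\PP(E)$, where $E$ is a \emph{topological} complex vector bundle with $c_1(E)=0$. When the cohomology of the base is generated in degree $\leq 2$, any Hodge structure on the algebra $H^*(\PP(E),\QQ)$ makes the $c_k(E)$ Hodge classes \cite[Theorem 0.2]{V08}. The last section of \cite{V08} gives a fibered product of projective bundles over a torus which passes this test and still does not have the rational cohomology algebra of a K\"ahler manifold. The reason is that, on certain non-algebraic tori, some Hodge classes do not come from coherent sheaves \cite{V02}.

In this paper we study the case of a projective base. If the $c_k(E)$ are Hodge classes, then $\PP(E)$ is a symplectic manifold whose cohomology algebra has a Hodge structure polarized by a rational class (Remark \ref{pol}). Our first result is that, over suitable bases, the exact condition for this algebra to be K\"ahler after stabilization is that the $c_k(E)$ be classes of \emph{algebraic cycles}.

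\begin{theo}\label{A}
Let $X$ be a projective manifold defined over $\Qb$. There exist a projective manifold $Y$ and a surjective morphism $p:Y\to X$ such that, for every complex vector bundle $E$ on $X$ with $c_1(E)=0$, the following are equivalent.
\begin{enumerate}
\item All the classes $c_k(E)\in H^{2k}(X,\QQ)$ are algebraic.
\item For all large $r$, the manifold $\PP(p^*E\oplus\CC^r)$ has the rational cohomology algebra of a projective manifold.
\item For some $r\geq0$, the manifold $\PP(p^*E\oplus\CC^r)$ has the complex cohomology algebra of a compact K\"ahler manifold.
\end{enumerate}
\end{theo}

For every $\alpha\in H^{2k}(X,\QQ)$, $k\geq2$, there is a bundle whose Chern character is its rank plus a nonzero multiple of $\alpha$. So Theorem \ref{A} is a topological criterion for an arbitrary class to be algebraic. The isomorphism in 3 is only an isomorphism of graded algebras. It need not respect any Hodge structure or rational structure.

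Our second result concerns all complex projective manifolds.

\begin{theo}\label{B}
The following statements are equivalent.
\begin{enumerate}
\item The Hodge conjecture holds for all complex projective manifolds.
\item Let $Y$ be a projective manifold and $E$ a complex vector bundle on $Y$ with $c_1(E)=0$, whose Chern classes are Hodge classes. Then $\PP(E^{\oplus m}\oplus\CC^r)$ is diffeomorphic to a projective manifold for some $m\geq1$, $r\geq0$.
\item For all $(Y,E)$ as in 2, the manifold $\PP(E^{\oplus m}\oplus\CC^r)$ has the integral cohomology ring of a compact K\"ahler manifold for some $m\geq1$, $r\geq0$.
\end{enumerate}
\end{theo}

Thus the stable converse of Voisin's theorem, over projective bases, is equivalent to the Hodge conjecture. We neither prove nor disprove the conjecture. What we show is that it is a special case of the problem of deciding which manifolds have the homotopy type of a compact K\"ahler manifold.

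In both theorems, $1\Rightarrow2\Rightarrow3$ is standard $K$-theory. The content is $3\Rightarrow1$. There we must produce cycles on the given variety $X$ out of an unknown K\"ahler manifold $Z$, which need not be a projective bundle and has a priori no relation to the complex structure of $X$. We build $Y$ so that any such $Z$ has to map holomorphically onto a variety obtained from $X$ by applying a ring homomorphism to the coefficients of its equations (Theorem \ref{rigid}). Over $\Qb$ this variety is a Galois conjugate of $X$, and a dimension count concludes. In general we also use theorems of Cattani, Deligne and Kaplan \cite{CDK} and of Andr\'e \cite{An}.

The idea of recording a morphism in a cohomology algebra by blowing up its graph comes from Voisin's solution of the Kodaira problem \cite{V04}, which also contains a version with complex coefficients due to Deligne. It was applied to conjugate varieties by Charles \cite{Ch} and Schreieder \cite{Sc}, and to lifting problems by Hu and Zhang \cite{HZ}. The data recorded in these works are linear, such as endomorphisms of a torus, whereas we have to record the equations of an arbitrary variety. For this we use von Staudt's encoding of arithmetic by configurations, as Mn\"ev \cite{Mn} did, together with abelian covers, as Easton and Vakil \cite{EV} did for moduli of surfaces. A reformulation of the Hodge conjecture within algebraic geometry, by nodal hypersurfaces, was given by Thomas \cite{Th}.

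Section \ref{s1} explains how some geometric objects can be read from a cohomology algebra. The manifold $Y$ is constructed in section \ref{s2}, and its rigidity is proved in section \ref{s3}. The two theorems are deduced in section \ref{s4}.

\section{Pencils, divisors and projective bundles}\label{s1}

Unless otherwise stated, manifolds are connected and cohomology has complex coefficients. Chern classes are taken in rational cohomology. We write $\Alg^k(X)\subset H^{2k}(X,\QQ)$ for the $\QQ$-span of the classes of subvarieties of codimension $k$. Its dimension can be computed in algebraic de Rham cohomology, so it does not change when $X$ is conjugated by an automorphism of $\CC$.

\subsection{Maps to curves}

A \emph{pencil} on a compact K\"ahler manifold $Z$ is a surjective holomorphic map with connected fibers $Z\to\Gamma$, where $\Gamma$ is a smooth curve of genus $\geq2$. We regard $H^1(\Gamma)$ as a subspace of $H^1(Z)$. The products of two of its elements span the line generated by the class of a fiber.

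\begin{lemm}\label{pencil}
Let $Y,Z$ be compact K\"ahler manifolds. Let $\psi:H^1(Z)\to H^1(Y)$ be a linear isomorphism such that $\alpha\beta=0$ if and only if $\psi(\alpha)\psi(\beta)=0$. For every pencil $Y\to\Gamma$, there is a pencil $Z\to\Gamma'$ with $\psi(H^1(\Gamma'))=H^1(\Gamma)$.
\end{lemm}
{\bf Proof.} By Catanese's theorem \cite{Ca}, a subspace of $H^1(Z)$ of dimension $\geq2$ on which the cup-product vanishes is contained in $H^1(\Gamma')$ for some pencil. So the union of all these isotropic subspaces is the union of the $H^1(\Gamma')$. The latter are defined over $\QQ$, hence countable in number. There is no strict inclusion between two of them, since an inclusion forces one pencil to be constant on the fibers of the other. The $H^1(\Gamma')$ are therefore exactly the maximal linear subspaces of this union. The same description holds on $Y$.
\cqfd

\begin{lemm}\label{maps}
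Let $\Gamma_1,\Gamma_2$ be smooth projective curves of genus $\geq2$.
\begin{enumerate}
\item A nonconstant morphism $\Gamma_1\to\Gamma_2$ is determined by its action on $H^1$.
\item Let $V$ be a compact K\"ahler manifold and $f_i:V\to\Gamma_i$ nonconstant holomorphic maps with $f_2^*H^1(\Gamma_2)\subset f_1^*H^1(\Gamma_1)$. Then $f_2=u\circ f_1$ for a morphism $u:\Gamma_1\to\Gamma_2$.
\end{enumerate}
\end{lemm}
{\bf Proof.} Embed $\Gamma_i$ in its Jacobian $J_i$. No nonzero translation preserves $\Gamma_2$: it would act trivially on cohomology and without fixed points, contradicting the Lefschetz formula. This gives 1.

In 2, the map $(f_1^*)^{-1}f_2^*$ is a morphism of rational Hodge structures. Hence there are an integer $n>0$, a homomorphism $U:J_1\to J_2$ and a point $c\in J_2$ with $nf_2=U\circ f_1+c$. By the remark on translations, multiplication by $n$ is generically injective on $\Gamma_2$, so $\Gamma_2$ is the normalization of its image $n\Gamma_2$. The map $U+c:\Gamma_1\to n\Gamma_2$ lifts to the required morphism $u$.
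\cqfd

\begin{lemm}\label{fuj}
Let $\Gamma$ be a curve of genus $\geq2$, $V$ a projective manifold of dimension $d$, and $V\to\Gamma^d$ a generically finite morphism of degree $e$. Then $h^{d,0}(V)\geq e$.
\end{lemm}
{\bf Proof.} We use induction on $d$, the case $d=0$ being clear. Let $V\stackrel{g}{\to}\Gamma_1\to\Gamma$ be the Stein factorization of the first projection, and $e_1$ the degree of $\Gamma_1\to\Gamma$. A general fiber $F$ of $g$ maps to $\Gamma^{d-1}$ with degree $e/e_1$. The bundle $g_*K_{V/\Gamma_1}$ has rank $h^{d-1,0}(F)$, and has nonnegative degree by Fujita's theorem \cite{Fj}. The Riemann--Roch and Hurwitz formulas give
$$h^{d,0}(V)\geq h^{d-1,0}(F)\,(\mathrm{genus}(\Gamma_1)-1)\geq (e/e_1)\,e_1 .$$
\cqfd

\subsection{Divisors}

\begin{lemm}\label{div}
Let $Z$ be a compact K\"ahler manifold.
\begin{enumerate}
\item Let $f_a:Z\to\Gamma_a$, $a\in I$, be finitely many pencils, with fiber classes $F_a$. Assume that some product of three of the $F_a$ is nonzero. Then
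$$\{v\in H^2(Z),\ vF_a=0\text{ for all }a\in I\}$$
is spanned by the classes of the prime divisors on which all the $f_a$ are constant.
\item Let $\Delta\subset Z$ be a prime divisor and $\widetilde\Delta$ a K\"ahler desingularization. A class $\alpha\in H^1(Z)$ vanishes on $\widetilde\Delta$ if and only if $\alpha[\Delta]=0$.
\end{enumerate}
\end{lemm}
{\bf Proof.} Let $n=\dim Z$ and let $\omega$ be a K\"ahler class.

1. The classes of these divisors clearly lie in the given space. Conversely, embed $\prod\Gamma_a$ in a projective space by a multiple of $\sum F_a$. The resulting map $g$ from $Z$ has image of dimension $\geq3$. The inverse image $Z_1$ of a general hyperplane is smooth and connected.

Suppose $v[Z_1]=0$. Each Hodge component $w$ of $v$ satisfies $w[Z_1]=0$, so
$$\int_{Z_1}w\,\omega^{n-2}=\int_{Z_1}w\,\overline w\,\omega^{n-3}=0 .$$
The Hodge--Riemann relations give $w_{|Z_1}=0$. Thus $v$ comes from $H^2_c(U)\cong H_{2n-2}(U)$, where $U=Z\setminus Z_1$.

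The map $g$ is proper from $U$ onto an affine variety $U_0$. The sheaves $R^jg_*\CC$ are constructible, with algebraic strata by Chow's theorem. Assume that $H^i(U_0,R^jg_*\CC)\neq0$ with $i+j=2n-2$ and $i\geq1$. By Artin's vanishing theorem \cite[3.1.13]{La}, the support of $R^jg_*\CC$ has dimension $\geq i$. The fibers over it have dimension $\geq n-1-\lfloor i/2\rfloor$, so their union has dimension $\geq n-1+\lceil i/2\rceil$. This forces $i\leq2$ and the general fiber of $g$ to have dimension $\geq n-2$, which is false. Hence $H^{2n-2}(U)$ injects into $H^0(U_0,R^{2n-2}g_*\CC)$. Dually, $H_{2n-2}(U)$ is spanned by the $(n-1)$-dimensional components of fibers of $g$.

2. One direction is the projection formula. For the other, the kernel of multiplication by $[\Delta]$ on $H^1(Z)$ is a sub-Hodge structure, so we may assume that $\alpha$ is a holomorphic form. Then $\int_{\widetilde\Delta}\alpha\overline\alpha\,\omega^{n-2}=0$ implies that $\alpha$ vanishes on $\widetilde\Delta$.
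\cqfd

\subsection{Projective bundles}

Let $E$ be a complex vector bundle of rank $r$ on $X$, and $\pi:\PP(E)\to X$ its bundle of lines. Recall that
\begin{equation}\label{LH}
H^*(\PP(E))=H^*(X)[h]\Big/\Big(\sum_kc_k(E)h^{r-k}\Big),\qquad \pi_*h^{r-1+k}=s_k(E),
\end{equation}
where $s(E)=c(E)^{-1}$ is the total Segre class.

\begin{rema}\label{pol}{\rm Suppose that $H^*(X,\QQ)$ has a Hodge structure polarized by a rational class $\omega$, for which the $c_k(E)$ are Hodge classes. Giving $h$ the type $(1,1)$ defines a Hodge structure on the algebra (\ref{LH}). It is polarized by $\omega+\epsilon h$ for small $\epsilon>0$. Indeed, the relation satisfied by $\epsilon h$ has coefficients $\epsilon^kc_k(E)$, so the algebra is a small deformation of $H^*(X\times\PP^{r-1})$, and being a polarization is an open condition. If $\omega$ is a K\"ahler class, then $\omega+\epsilon h$ is a symplectic class by Thurston's construction.}
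\end{rema}

\begin{lemm}\label{bundles}
Let $X$ be a projective manifold.
\begin{enumerate}
\item Given $a_k\in\Alg^k(X)$ for $k\geq1$, there is $m\geq1$ such that, for every large $r$, some algebraic vector bundle of rank $r$ has $ch_k=m^ka_k$ for all $k\geq 1$.
\item If a complex vector bundle $E$ on $X$ has algebraic Chern classes, then $E^{\oplus m}\oplus\CC^r$ is isomorphic to an algebraic bundle for some $m\geq1$, $r\geq0$.
\end{enumerate}
\end{lemm}
{\bf Proof.} Every element of the algebraic group $K_0(X)$ becomes the class of a bundle after adding a large trivial bundle. To see this for $-[V]$, write $V$ as a quotient of a sum of copies of a negative line bundle, and embed this line bundle as a sub-bundle of a trivial bundle.

The Chern character maps $K_0(X)\otimes\QQ$ onto $\bigoplus\Alg^k(X)$ \cite[15.2.16]{Fu}, which gives 1. It is injective on $K_{top}(X)\otimes\QQ$, so in 2 some multiple $m[E]$ comes from $K_0(X)$. It remains to note that stably isomorphic bundles of large rank are isomorphic.
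\cqfd

\section{A rigid model of a projective manifold}\label{s2}

\subsection{Subvarieties of powers of a curve}

Let $C$ be the Fermat quintic $u^5+v^5=1$, and let $x=u^5:C\to\PP^1$. This is the maximal abelian cover of exponent $5$ of $\PP^1$ branched over $0,1,\infty$. We denote by $z_1,\ldots,z_N$ the projections of $C^N$, and by $\eta$ the sum of their fiber classes. The class $\eta$ is ample.

\begin{Defi}
A projective submanifold $X\subset C^N$ is admissible if every $z_i:X\to C$ is a pencil.
\end{Defi}

\begin{lemm}\label{adm}
Every projective manifold $X_0$ of dimension $d\geq2$ is the image of an admissible $X$ under a morphism. If $X_0$ is defined over $\Qb$, so is $X\subset C^N$.
\end{lemm}
{\bf Proof.} Let $N=2d+1$, and let $X\subset X_0\times C^N$ be the intersection of $N$ general very ample divisors. It is smooth and connected, and it maps onto $X_0$. A fiber of $z_i$ is the intersection of $N$ hyperplanes with $X_0\times C^{N-1}$, which has dimension $>N$. So it is nonempty and connected \cite[3.3.3]{La}.

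The length $2$ subschemes of the fibers of $X_0\times C^N\to C^N$ depend on $2d+N$ parameters, and each imposes $2N>2d+N$ conditions on our divisors. So $X$ contains none of them, and $X\to C^N$ is an embedding.
\cqfd

A \emph{model} of an admissible $X\subset C^N$ consists of a finitely generated subring $R_0\subset\CC$ and a closed subscheme of $C^N_{R_0}$, smooth over $R_0$ with geometrically connected fibers, which gives $X$ by extension of scalars. Each ring homomorphism $\rho:R_0\to\CC$ then gives a projective manifold $X_\rho\subset C^N$. It has the same dimension $d$, Betti numbers and degree $\int\eta^d$ as $X$. If $\rho$ is injective, it extends to an automorphism of $\CC$, and $X_\rho$ is conjugate to $X$.

The main step of the paper is the following result.

\begin{theo}\label{rigid}
Given a model of an admissible $X$, there is a projective manifold $Y$ with a surjective morphism $Y\to X$ having the following property. Let $E_1,\ldots,E_l$, $l\geq1$, be complex vector bundles on $X$, of ranks $r_i\geq2$, with $c_1(E_i)=0$. Put
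$$P=\PP(E_1)\times_X\cdots\times_X\PP(E_l),\qquad M=Y\times_XP .$$
Let $Z$ be a compact K\"ahler manifold and $\psi:H^*(Z)\to H^*(M)$ an isomorphism of graded algebras. Then there exist a homomorphism $\rho:R_0\to\CC$, a surjective holomorphic map $Z\to X_\rho$, and an isomorphism of graded algebras
$$\theta:H^*(X_\rho)\to H^*(X),\qquad\theta(\eta)=\lambda\eta,\quad\lambda\in\CC^*,$$
such that:
\begin{enumerate}
\item $\theta^{-1}(c_k(E_i))\in\Alg^k(X_\rho)\otimes\CC$ for all $i$ and $k$.
\item If $\psi$ comes from an isomorphism of integral cohomology rings, then $\lambda=\pm1$ and $\theta$ identifies the integral lattices.
\end{enumerate}
\end{theo}

\subsection{Construction of $Y$}

{\bf A finite set of points.} Put $\delta=25^d\,d!\binom Nd\,b_d(X)$. Let $L$ be the pull-back of $\mathcal O(\delta,\ldots,\delta)$ under $x^N:C^N\to(\PP^1)^N$. Choose a finite set $\Sigma_0\subset X$ on which no nonzero section of $L_{|X}$ vanishes, and such that $x(p_i)\neq\infty$ for all $p=(p_1,\ldots,p_N)\in\Sigma_0$.

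Choose a finitely generated ring $R$, with $R_0\subset R\subset\CC$, over which these points are defined and which contains all the $x(p_i)$. By semicontinuity, after inverting an element of $R$ we have:
\begin{equation}\label{interp}
\begin{gathered}
\text{for every }\rho:R\to\CC,\text{ no nonzero section of }L_{|X_\rho}\\
\text{vanishes at all the points }\rho(p),\ p\in\Sigma_0 .
\end{gathered}
\end{equation}

Next choose a finite set $S_0\subset R$, containing $0$, $1$ and all the $x(p_i)$, such that:
\begin{equation}\label{pres}
\begin{gathered}
\text{every map }S_0\to\CC\text{ which fixes }0,1\text{ and respects the relations}\\
a+b=c,\ ab=c\text{ holding in }S_0\text{ extends to a homomorphism }R\to\CC .
\end{gathered}
\end{equation}
To find $S_0$, take generators of $R$ which include the $x(p_i)$. Write finitely many defining relations as equalities between polynomials with nonnegative coefficients. Then include all the intermediate results in the evaluation of these polynomials. Put $S=S_0\cup\{\infty\}\subset\PP^1$.

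\medskip
{\bf A family of curves.} The group $G=H_1(\PP^1\setminus S,\ZZ/5)$ is generated by the loops $g_s$, $s\in S$, with the single relation $\sum g_s=0$. Let $D\to\PP^1$ be the corresponding Galois cover. For $T\subset S$ with $|T|\geq3$, put
$$G_T=\langle g_s,\ s\notin T\rangle,\qquad\nu_T:D\to D_T:=D/G_T .$$
The curve $D_T$ is the maximal abelian cover of exponent $5$ branched over $T$, and its genus is at least $2$. The subgroups $\langle g_s\rangle$, $s\in T$, are distinct and of order $5$ in $G/G_T$. We identify $D_{\{0,1,\infty\}}$ with $C$, and write $\nu:D\to C$ for the quotient map.

Let $\Phi$ be the finite set of automorphisms $\phi$ of $\PP^1$ for which $T_\phi:=S\cap\phi^{-1}(S)$ has at least three elements. Each $\phi\in\Phi$ lifts to an isomorphism
$$\widetilde\phi:D_{T_\phi}\to K_\phi:=D_{\phi(T_\phi)},\qquad\widetilde\phi\circ g_s=g_{\phi(s)}\circ\widetilde\phi\quad(s\in T_\phi).$$

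\medskip
{\bf A configuration.} Consider the product
$$Q=X\times C\times D\times D\times\prod_{\phi\in\Phi}K_\phi ,$$
with coordinates $z=(z_1,\ldots,z_N)$, $y$, $t_1$, $t_2$, $(y_\phi)$. Let $W_1,\ldots,W_\mu\subset Q$ be the submanifolds defined by the following equations, one submanifold for each equation:
\begin{enumerate}
\item[(a)] $y=z_i$, for $1\leq i\leq N$;
\item[(b)] $t_2=g(t_1)$, for $g\in G$;
\item[(c)] $y=\nu(t_1)$;
\item[(d)] $y_\phi=\widetilde\phi(\nu_{T_\phi}(t_1))$, and $y_\phi=\nu_{\phi(T_\phi)}(t_1)$, for $\phi\in\Phi$;
\item[(e)] $z=p$, for $p\in\Sigma_0$.
\end{enumerate}
Each $W_j$ is a graph or a fiber, so it is smooth and connected. Its dimension is at least $2$.

For $p\in\Sigma_0$ and $1\leq i\leq N$, choose a point $q(p,i)\in Q$ with
$$z=p,\qquad y=p_i,\qquad t_1=t_2\in\nu^{-1}(p_i).$$
Its coordinate $t_1$ is fixed by $g_s$, where $s=x(p_i)$. Let $\Sigma$ be the set of these points, $\widetilde Q$ the blow-up of $Q$ at $\Sigma$, and $\widetilde W_j$ the proper transform of $W_j$.

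\medskip
{\bf The manifold $Y$.} Let $B=C^{\mu+2}$, with coordinates $b_1,\ldots,b_{\mu+2}$. Choose distinct points $\beta_1,\ldots,\beta_\mu\in C$, and put
$$\Lambda_j=\{b_j=b_{\mu+1}=b_{\mu+2}=\beta_j\}\subset B .$$
The $\Lambda_j$ are disjoint. We define $Y$ as the blow-up of $\widetilde Q\times B$ along the disjoint submanifolds $\widetilde W_j\times\Lambda_j$, $1\leq j\leq\mu$.

\subsection{The cohomology algebra of $M$}

Let $I_0$ be the set of coordinates $z_i,y,t_1,t_2,y_\phi$ of $Q$, and let $I_j=\{b_j,b_{\mu+1},b_{\mu+2}\}$ for $1\leq j\leq\mu$. Each coordinate $a$ of $Q$ or $B$ defines a pencil $Y\to\Gamma_a$, with fiber class $F_a$. Let $e_q$, $q\in\Sigma$, and $e_j$ be the exceptional classes, and $h_i$ the tautological class of $\PP(E_i)$. We use the same names for their pull-backs to $M$. Then
$$H^1(M)=H^1(Q\times B),\qquad H^2(M)=H^2(Q\times B)\oplus\bigoplus\CC e_q\oplus\bigoplus\CC e_j\oplus\bigoplus\CC h_i .$$

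\begin{lemm}\label{coh}
Let $V_j=\{v\in H^2(M),\ vF_a=0\text{ for all }a\in I_j\}$.
\begin{enumerate}
\item For $\gamma\in H^*(\widetilde Q\times B)$, we have $\gamma e_j=0$ if and only if $\gamma$ vanishes on $\widetilde W_j\times\Lambda_j$.
\item $V_0=\bigoplus_q\CC e_q$, and $V_j=\CC e_j$ for $j\geq1$.
\item If $q\in W_j$ and $v\in V_0$ has nonzero coefficient on $e_q$, then $ve_j\neq0$.
\end{enumerate}
\end{lemm}
{\bf Proof.} The algebra $H^*(M)$ is a free $H^*(Y)$-module with a basis of monomials in the $h_i$. By the blow-up formula, $H^*(Y)$ contains the direct sum of $H^*(\widetilde Q\times B)$ and the $H^{*-2}(\widetilde W_j\times\Lambda_j)$. The class $\gamma e_j$ is the restriction of $\gamma$, placed in the $j$-th summand. This gives 1, and shows that 2 can be checked summand by summand.

The class $\sum_{a\in I_0}F_a$ is ample on $Q$. So it is nonzero on each $\widetilde W_k$, and multiplication by it is injective on $H^2(Q\times B)$, because $\dim Q\geq3$. As $e_qF_a=0$ for $a\in I_0$, we obtain $V_0$.

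For $j\geq1$, the three classes $F_a$, $a\in I_j$, vanish on $\Lambda_j$, while $F_{b_j}$ is nonzero on $\Lambda_k$ for $k\neq j$. By the K\"unneth formula, no nonzero element of $H^2(\widetilde Q\times B)$ is killed by all three. This gives $V_j$.

Finally, 3 follows from 1, since the classes $e_q$, $q\in\Sigma\cap W_j$, are linearly independent on $\widetilde W_j$, and the other $e_q$ vanish there.
\cqfd

\section{K\"ahler manifolds with the cohomology algebra of $M$}\label{s3}

This section proves Theorem \ref{rigid}. We fix $Z$ and $\psi$, and mark with a prime the objects attached to $Z$.

\subsection{Recovering the configuration}

By Lemma \ref{pencil}, each coordinate $a$ gives a pencil $f_a:Z\to\Gamma'_a$ such that $\psi$ restricts to an isomorphism $\psi_a:H^1(\Gamma'_a)\to H^1(\Gamma_a)$. In particular $\Gamma_a'$ and $\Gamma_a$ have the same genus. The fiber classes satisfy $\psi(F'_a)=\lambda_aF_a$, where $\lambda_a\neq0$ is the factor by which $\psi_a$ multiplies the intersection form.

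Apply Lemma \ref{div}.1 to the sets $I_j$, and use Lemma \ref{coh}.2. For each $j\geq1$ we get a prime divisor $\Delta_j\subset Z$ with $\psi[\Delta_j]\in\CC^*e_j$. For each $q\in\Sigma$ we can choose a prime divisor $\Delta_q$, on which all the $f_a$, $a\in I_0$, are constant, such that $\psi[\Delta_q]\in V_0$ has nonzero coefficient on $e_q$. We define
$$q'=(f_a(\Delta_q))_{a\in I_0}\in\prod_{a\in I_0}\Gamma'_a .$$

\begin{prop}\label{config}
\begin{enumerate}
\item Let $W_j$ be of type {\rm(a)--(d)}, with equation $b=u(a)$, where $a,b\in I_0$ and $u:\Gamma_a\to\Gamma_b$. There is a nonconstant morphism $u':\Gamma'_a\to\Gamma'_b$ with $u'^*=\psi_a^{-1}u^*\psi_b$. For all $q\in\Sigma\cap W_j$ we have $q'_b=u'(q'_a)$.
\item For $p\in\Sigma_0$, the points $q(p,1)',\ldots,q(p,N)'$ have the same $z$-coordinates.
\end{enumerate}
\end{prop}
{\bf Proof.} If $q\in W_j$, then $[\Delta_q][\Delta_j]\neq0$ by Lemma \ref{coh}.3, so $\Delta_q$ meets $\Delta_j$. By Lemmas \ref{div}.2 and \ref{coh}.1, a class $\alpha\in H^1(Z)$ vanishes on $\widetilde\Delta_j$ if and only if $\psi(\alpha)$ vanishes on $\widetilde W_j\times\Lambda_j$.

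In case 1, the space $H^1(\Gamma_a)$ injects into $H^1(W_j)$, and $\beta-u^*\beta$ vanishes on $W_j$ for every $\beta\in H^1(\Gamma_b)$. Hence, on $\widetilde\Delta_j$, the map $f_a^*$ is injective on $H^1$ and $f_b^*=f_a^*\psi_a^{-1}u^*\psi_b$. Lemma \ref{maps}.2 gives $u'$ with $f_b=u'\circ f_a$ on $\Delta_j$. We evaluate this identity at a point of $\Delta_q\cap\Delta_j$.

For 2, take $W_j=\{z=p\}$. The $1$-forms of $\Gamma'_{z_i}$ vanish on $\widetilde\Delta_j$. So all the $f_{z_i}$ are constant on $\Delta_j$, and $\Delta_j$ meets each $\Delta_{q(p,i)}$.
\cqfd

A nonconstant morphism between curves of the same genus $\geq2$ is an isomorphism. So the equations $y=z_i$ identify $\Gamma'_y$ and all the $\Gamma'_{z_i}$ with one curve $C'$, and the equation $t_2=t_1$ identifies $\Gamma'_{t_1}$ and $\Gamma'_{t_2}$ with one curve $D'$. These identifications are compatible with the $\psi_a$. In particular all the $\lambda_{z_i}$ are equal to $\lambda:=\lambda_y$.

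\subsection{Recovering the coefficients}

By Lemma \ref{maps}.1, the morphisms $g'$ given by the equations (b) define an action of $G$ on $D'$. It has the same character on $H^1$ as the action on $D$. Hence $D'/G\cong\PP^1$, and by the Lefschetz formula each $g\neq0$ has as many fixed points on $D'$ as on $D$. This number is $|G|/5$ if $g$ lies in some $\langle g_s\rangle$, and $0$ otherwise. Stabilizers are cyclic, hence of order $1$ or $5$. It follows that $D'\to\PP^1$ has exactly one branch point $s'$ with inertia group $\langle g_s\rangle$ for each $s\in S$, and no other branch point. The points $s'$ are distinct. We choose the coordinate on $\PP^1$ so that $0'=0$, $1'=1$, $\infty'=\infty$.

By Lemma \ref{maps}.1 again, $\nu':D'\to C'$ is invariant under $G_{\{0,1,\infty\}}$. The quotient of $D'$ by this group has the genus of $C$, so it is $C'$. Thus $C'$ is a $(\ZZ/5)^2$-cover of $\PP^1$ branched over $0,1,\infty$. We identify it with $x:C\to\PP^1$.

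\begin{lemm}\label{hom}
There is a homomorphism $\rho:R\to\CC$ with $\rho(s)=s'$ for all $s\in S_0$.
\end{lemm}
{\bf Proof.} Let $\phi\in\Phi$ and $T=T_\phi$. The argument just used for $\nu'$ applies to the two morphisms $D'\to K'_\phi$ given by (d). They induce isomorphisms
$$D'/G_T\cong K'_\phi\cong D'/G_{\phi(T)} .$$
The composite acts on $H^1$ as $\widetilde\phi$ does, through $\psi$. By Lemma \ref{maps}.1, it conjugates $g_s$ into $g_{\phi(s)}$ for $s\in T$. It therefore descends to an automorphism $\phi'$ of $\PP^1$. The fixed points of $g_s$ on $D'/G_T$ are the points over $s'$, so
$$\phi'(s')=\phi(s)'\qquad\text{for all }s\in T .$$

Suppose $ab=c$ in $S_0$, with $a\neq0$. Take $\phi(w)=aw$, so that $T\supset\{0,\infty,1,b\}$. Then $\phi'$ fixes $0$ and $\infty$ and sends $1$ to $a'$. Hence $c'=a'b'$.

Suppose $a+b=c$ in $S_0$, with $(a,b)\neq(0,0)$. Take $\phi(w)=c-w$, so that $T\supset\{\infty,0,a,b,c\}$. Then $\phi'$ fixes $\infty$ and exchanges two distinct points, namely $0,c'$ if $c\neq0$, and $a',b'$ if $c=0$. So it has slope $-1$, and $\phi'(0)=c'$. Hence $b'=c'-a'$.

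The excluded cases are trivial, and we conclude by (\ref{pres}).
\cqfd

Let $f=(f_{z_1},\ldots,f_{z_N}):Z\to C^N$, and put $X'=f(Z)$ and $\eta'=f^*\eta$. As $\psi(\eta')=\lambda\eta$, we have $\eta'^d\neq0$ and $\eta'^{d+1}=0$. So $X'$ is an irreducible variety of dimension $d$.

\begin{lemm}\label{pts}
For every $p\in\Sigma_0$, the point $x^N(\rho(p))$ lies on $x^N(X')$.
\end{lemm}
{\bf Proof.} Let $p'\in X'$ be the common $z$-coordinate of the points $q(p,i)'$. Fix $i$ and put $s=x(p_i)$. The point $q(p,i)$ satisfies the four equations
$$t_2=t_1,\qquad t_2=g_s(t_1),\qquad y=\nu(t_1),\qquad y=z_i .$$
By Proposition \ref{config}, $q(p,i)'$ satisfies the corresponding equations. So $p'_i$ is the image under $\nu'$ of a fixed point of $g_s$, and $x(p'_i)=s'=\rho(x(p_i))$.
\cqfd

\subsection{Recovering the variety}

Write $Q\times B=X\times A$, where $A$ is the product of the curves $\Gamma_a$ with $a\neq z_1,\ldots,z_N$. Let $A'$ be the product of the corresponding $\Gamma'_a$. Let $\xi\in H^*(M)$ and $\xi'\in H^*(Z)$ be the products of their fiber classes, so that $\psi(\xi')\in\CC^*\xi$.

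The general fiber of $M\to A$ is $P$, and its class is $\xi$. The restriction $H^*(M)\to H^*(P)$ is surjective, so by Poincar\'e duality its kernel is the annihilator of $\xi$. Thus $\psi$ induces an isomorphism
$$\overline\psi:\mathcal H:=H^*(Z)/\mathrm{Ann}(\xi')\longrightarrow H^*(P).$$
The algebra $\mathcal H$ inherits from $Z$ a rational structure and a Hodge decomposition.

As $\xi'\neq0$, the map $Z\to A'$ is surjective. Let $Z_0$ be a general fiber. It is a compact K\"ahler manifold, possibly disconnected, of class $\xi'$ and of dimension $d+n$, where $n=\sum(r_i-1)$. As $\eta'^d\xi'\neq0$, some component of $Z_0$ maps onto $X'$. We fix a K\"ahler class $\omega$ on $Z$.

The next lemma is a form of Blanchard's classical argument on the Lefschetz property.

\begin{lemm}\label{blan}
If $\gamma\in H^j(P)$, $j\leq d$, satisfies $\eta^{d-j+1}\gamma=0$, then $\gamma\in H^j(X)$.
\end{lemm}
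{\bf Proof.} Expand $\gamma$ in the monomial basis of $H^*(P)$ over $H^*(X)$. Each coefficient is killed by $\eta^{d-j+1}$. The coefficient of a nonconstant monomial has degree $\leq j-2$, so it vanishes by the hard Lefschetz theorem on $X$.
\cqfd

\begin{prop}\label{image}
The variety $X'$ is the image of $X_\rho$ under a deck transformation of $C^N\to(\PP^1)^N$.
\end{prop}
{\bf Proof.} We first bound the degree of $X'$. Let $\widetilde X'$ be a desingularization of $X'$, and $\sigma$ a nonzero holomorphic $d$-form on it. It pulls back to a holomorphic form on $Z$, still denoted $\sigma$. We have $\eta'\sigma=0$, because $\dim X'=d$. Moreover $\sigma$ is nonzero on a component of $Z_0$ which dominates $X'$. Hence $\int_{Z_0}\sigma\overline\sigma\,\omega^n\neq0$, and $\sigma$ is nonzero in $\mathcal H$. By Lemma \ref{blan}, $\overline\psi$ embeds $H^{d,0}(\widetilde X')$ in $H^d(X)$.

By Lemma \ref{fuj}, every generically finite coordinate projection $X'\to C^d$ then has degree $\leq b_d(X)$. As $x$ has degree $25$, the variety $x^N(X')$ has degree $\leq\delta$ in the Segre embedding. It is therefore the common zero set of a collection of sections of $\mathcal O(\delta,\ldots,\delta)$.

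By Lemma \ref{pts} and (\ref{interp}), the pull-backs of these sections vanish on $X_\rho$. So $X_\rho$ is contained in the union of the images of $X'$ under the deck transformations. All these varieties are irreducible of dimension $d$, which concludes the proof.
\cqfd

Deck transformations preserve $\eta$. After composing $f$ with one of them, we have a surjective map $f:Z\to X_\rho$ with $f^*\eta=\eta'$. Define
$$\theta=\overline\psi\circ f^*:H^*(X_\rho)\to H^*(P).$$
This is a morphism of algebras with $\theta(\eta)=\lambda\eta$. By Lemma \ref{blan}, it sends primitive classes into $H^*(X)$. By the Lefschetz decomposition, its whole image lies in $H^*(X)$. It is nonzero in top degree, hence injective by Poincar\'e duality. As the Betti numbers agree, $\theta$ is an isomorphism onto $H^*(X)$.

\subsection{Recovering the cycles}

Let $f_0:Z_0\to X_\rho$ be the restriction of $f$, and let $\pi:P\to X$ be the projection. For $v\in H^*(Z)$ and $\gamma\in H^*(X_\rho)$, we have
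$$\int_{X_\rho}\gamma\cdot f_{0*}(v_{|Z_0})=\int_Zf^*\gamma\cdot v\cdot\xi' .$$
So $f_{0*}$ is well defined on $\mathcal H$, and there is a constant $\kappa\neq0$ such that
\begin{equation}\label{gysin}
\theta(f_{0*}v)=\kappa\,\pi_*\overline\psi(v)\qquad(v\in\mathcal H).
\end{equation}
Put $h'_i=\overline\psi^{-1}(h_i)$, and let $\mathfrak h$ be their span. Then $\mathcal H^2=f^*H^2(X_\rho)\oplus\mathfrak h$. The proof of the next lemma adapts Deligne's lemma and the argument for projective bundles in \cite{V08}.

\begin{lemm}\label{hodge}
The space $\mathfrak h$ is defined over $\QQ$ and is of type $(1,1)$.
\end{lemm}
{\bf Proof.} The quotient of $\mathcal H$ by the ideal generated by $f^*H^{>0}(X_\rho)$ has a Hodge decomposition. As an algebra it is $\bigotimes_i\CC[h'_i]/(h_i'^{\,r_i})$. In its degree $2$ part, the set $\{v,\ v^{r_i}=0\}$ is the union of the spans of $\{h'_j,\ j\in J\}$, over all $J$ with $\sum_{j\in J}(r_j-1)<r_i$. As all $r_j\geq2$, the line $\CC h'_i$ is an irreducible component of this set. It is thus stable under the circle action which defines the Hodge decomposition. So $h'_i$ has pure type in the quotient.

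Since $\int_{Z_0}\omega^n\eta'^d>0$, the class $\omega^n$ is nonzero in the quotient. Hence every $h'_i$ occurs in the image of $\omega$. This shows that the degree $2$ part of the quotient is of type $(1,1)$.

Now let $v=f^*\gamma+v_0\in\mathcal H^2$, with $v_0\in\mathfrak h$, and assume that the number $f_{0*}(v^n)$ is nonzero. By (\ref{LH}), (\ref{gysin}) and $c_1(E_i)=0$, we have $f_{0*}(v_0^{n+1})=0$. Therefore
$$\gamma=\frac{f_{0*}(v^{n+1})}{(n+1)\,f_{0*}(v^n)} .$$
So $v_0$ is rational if $v$ is, and of type $(1,1)$ if $v$ is. The condition $f_{0*}(v^n)\neq0$ is Zariski open and holds for $\omega$. Hence the $v_0$ obtained from rational classes span $\mathfrak h$. By the previous paragraph, so do those obtained from classes of type $(1,1)$.
\cqfd

{\bf Proof of Theorem \ref{rigid}.} The kernel of $H^2(M)\to H^2(P)$ is spanned by the $e_q$, the $e_j$, and the products with a factor in $H^1(A)$. The corresponding classes on $Z$ vanish on $Z_0$. For the products this is clear. The others are combinations of finitely many divisors which do not dominate $A'$, by Lemma \ref{div}.1. Restriction thus defines a morphism of rational Hodge structures $\mathcal H^2\to H^2(Z_0)$.

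Write $\omega=f^*\gamma+v_0$ in $\mathcal H^2$. By Lemma \ref{hodge}, both $\gamma$ and $v_0$ are real of type $(1,1)$. For a large integer $k$, the class $k\eta-\gamma$ is K\"ahler on $X_\rho$, so $v_0+k\eta'$ is K\"ahler on $Z_0$. It remains so when $v_0$ is replaced by a nearby rational element of $\mathfrak h$. By Kodaira's theorem, the components of $Z_0$ are projective. By the Lefschetz theorem on $(1,1)$-classes, the $h'_i$ restrict on $Z_0$ to complex combinations of divisor classes. Hence
$$f_{0*}\Big(h_i'^{\,k}\prod_jh_j'^{\,r_j-1}\Big)\in\Alg^k(X_\rho)\otimes\CC .$$
By (\ref{LH}) and (\ref{gysin}), this class is $\kappa\,\theta^{-1}(s_k(E_i))$. Chern classes are polynomials in Segre classes, so statement 1 follows.

Suppose now that $\psi$ is integral. A pencil is surjective on fundamental groups, so $H^1(C',\ZZ)$ and $H^1(C,\ZZ)$ are saturated in $H^1(Z,\ZZ)$ and $H^1(M,\ZZ)$. Thus $\psi_y$ is an isomorphism between these unimodular lattices, and $\lambda=\pm1$. The map $\theta$ sends integral classes to integral classes of $P$ lying in $H^*(X)$. These are integral on $X$, by the Leray--Hirsch theorem. As $X$ and $X_\rho$ have the same degree, $\theta$ preserves the integral of top degree classes up to sign. The Poincar\'e pairings are unimodular, so $\theta$ is an isomorphism of lattices.
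\cqfd

\section{The Hodge conjecture}\label{s4}

We first put Theorem \ref{rigid} in the form in which it will be used.

\begin{prop}\label{use}
Given a model of an admissible $X$, there is a projective manifold $Y_1$ with a surjective morphism $p:Y_1\to X$ having the following property. Let $E$ be a complex vector bundle on $X$ of rank $\geq2$ with $c_1(E)=0$. If $\PP(p^*E)$ has the complex cohomology algebra of a compact K\"ahler manifold, there are $\rho$ and $\theta$ as in Theorem \ref{rigid} with
$$\theta^{-1}\big(\Alg^k(X)+\QQ\,c_k(E)\big)\subset\Alg^k(X_\rho)\otimes\CC\qquad\text{for all }k\geq2 .$$
If it has the integral cohomology ring of a compact K\"ahler manifold, we can also require that $\theta$ identifies the integral lattices and that $\theta(\eta)=\pm\eta$.
\end{prop}
{\bf Proof.} By Lemma \ref{bundles}.1, there are algebraic bundles $E_1,\ldots,E_l$ on $X$, of rank $\geq2$ and with $c_1=0$, whose Chern classes span $\Alg^k(X)$ for every $k\geq2$. Put
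$$Y_1=Y\times_X\PP(E_1)\times_X\cdots\times_X\PP(E_l),$$
and apply Theorem \ref{rigid} to $E_1,\ldots,E_l,E$.
\cqfd

\subsection{Varieties defined over $\Qb$}

{\bf Proof of Theorem \ref{A}.} We may assume $\dim X\geq2$, since otherwise all Chern classes vanish and $Y=X$ works. A class is algebraic if and only if its pull-back under a surjective morphism of projective manifolds is algebraic. By Lemma \ref{adm}, we may thus assume that $X$ is admissible, with a model over a ring $R_0\subset\Qb$. We take for $Y$ the manifold $Y_1$ of Proposition \ref{use}.

$1\Rightarrow2$. By Lemma \ref{bundles}.1, for large $r$ there is an algebraic bundle $E'$ of the same rank as $E\oplus\CC^r$, with $c_k(E')=m^kc_k(E)$. Rescaling $h$ by $m$ in (\ref{LH}) identifies the rational cohomology algebras of $\PP(p^*E')$ and $\PP(p^*E\oplus\CC^r)$.

$2\Rightarrow3$ is clear.

$3\Rightarrow1$. We may assume that $E\oplus\CC^r$ has rank $\geq2$, and apply Proposition \ref{use} to it. Any homomorphism $\rho:R_0\to\CC$ is injective, so $X_\rho$ is conjugate to $X$. Hence
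$$\dim\big(\Alg^k(X)+\QQ\,c_k(E)\big)\leq\dim\Alg^k(X_\rho)=\dim\Alg^k(X),$$
and $c_k(E)$ is algebraic.
\cqfd

\subsection{The general case}

When $X$ is not defined over $\Qb$, the variety $X_\rho$ may be a proper specialization of a conjugate of $X$, with more algebraic classes. We control this with two known theorems.

\begin{theo}[{\cite[Theorem 1.1]{CDK}}]\label{cdk}
Consider a polarized integral variation of Hodge structure of even weight on a smooth algebraic variety $U$, with polarization $\langle\,,\rangle$ positive on Hodge classes. For any $K$, the pairs $(u,\beta)$, where $u\in U$ and $\beta$ is an integral Hodge class at $u$ with $\langle\beta,\beta\rangle\leq K$, form an algebraic variety which is finite over $U$.
\end{theo}

\begin{theo}[{\cite[Th\'eor\`eme 0.5]{An}}]\label{andre}
Assume that, for every complex projective manifold, the inverses of the Lefschetz isomorphisms are given by algebraic correspondences. Consider a smooth projective family over a connected algebraic variety, and a flat section of its rational cohomology of degree $2k$. If the section is algebraic on one fiber, it is algebraic on all fibers.
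\end{theo}

Andr\'e proves the conclusion unconditionally for motivated classes. Under the stated assumption, these are the algebraic classes.

\medskip
{\bf Proof of Theorem \ref{B}.} The implication $1\Rightarrow2$ is Lemma \ref{bundles}.2, and $2\Rightarrow3$ is clear. Assume 3. By the Lefschetz theorem on $(1,1)$-classes, we need only consider Hodge classes $\alpha$ of degree $2k\geq4$. For such a class, let $E_\alpha$ be a complex vector bundle of rank $\geq 2$ whose Chern character is its rank plus a nonzero multiple of $\alpha$. It has $c_1=0$, its Chern classes are Hodge classes, and $c_k(E_\alpha^{\oplus m})$ is a nonzero multiple of $\alpha$ for all $m\geq1$.

\medskip
\emph{Step 1. The Hodge conjecture holds over $\Qb$.} Let $X$ be defined over $\Qb$, let $\alpha$ be a Hodge class on $X$, and let $p:Y\to X$ be as in Theorem \ref{A}. Apply 3 to $(Y,p^*E_\alpha)$, and then Theorem \ref{A} to $E_\alpha^{\oplus m}$. We find that $\alpha$ is algebraic.

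\medskip
\emph{Step 2. The assumption of Theorem \ref{andre} holds.} This is the usual spreading argument (cf.\ \cite{V07}). A complex projective manifold, with an ample class, is a fiber of a polarized smooth projective family $\mathcal X\to U$ defined over $\Qb$, with $U$ smooth, connected and quasi-projective. The inverse of a Lefschetz isomorphism is a flat section of the cohomology of $\mathcal X\times_U\mathcal X\to U$, and is a Hodge class on each fiber. Choose a smooth projective compactification of $\mathcal X\times_U\mathcal X$ over $\Qb$. By the global invariant cycle theorem \cite[4.1.1]{De} and the semisimplicity of polarized Hodge structures, the section comes from a Hodge class on this compactification. That class is algebraic by Step 1.

\medskip
\emph{Step 3. Choice of a model.} Suppose that a projective manifold $X$ has a Hodge class $\alpha$ of degree $2k$ which is not algebraic. By Lemma \ref{adm} we may assume that $X$ is admissible. Let $\alpha_1,\ldots,\alpha_s$ be a basis of $\Alg^k(X)+\QQ\alpha$ made of integral classes, so that
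\begin{equation}\label{dim}
\dim\Alg^k(X)=s-1 .
\end{equation}
Take a model over $R_0$ such that $U=\mathrm{Spec}(R_0\otimes_\ZZ\CC)$ is smooth. The variety $U$ may be disconnected, and its complex points are the homomorphisms $\rho:R_0\to\CC$. The Lefschetz decomposition with respect to $\eta$ gives a polarization $\langle\,,\rangle$ on the variation $H^{2k}(X_\rho,\ZZ)/\mathrm{torsion}$. We multiply it by a fixed positive integer to make it integral, and put $K=\max_i\langle\alpha_i,\alpha_i\rangle$.

Let $\mathcal T$ be the set of tuples $(\rho,\beta_1,\ldots,\beta_s)$, where the $\beta_i$ are linearly independent integral Hodge classes of degree $2k$ on $X_\rho$ with $\langle\beta_i,\beta_i\rangle\leq K$. Linear independence is a locally constant condition. So by Theorem \ref{cdk}, $\mathcal T$ is an algebraic variety finite over $U$, and it has finitely many irreducible components.

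For each component on which some nonzero element of $R_0$ vanishes identically, we invert such an element in $R_0$. This removes the component. Afterwards no nonzero element of $R_0$ vanishes identically on a component. As $R_0$ is countable, we obtain:
\begin{equation}\label{gen}
\text{every irreducible component of }\mathcal T\text{ has a point at which }\rho\text{ is injective.}
\end{equation}

\medskip
\emph{Step 4. Conclusion.} Let $p:Y_1\to X$ be given by Proposition \ref{use} for this model. By 3, some $\PP(p^*E_\alpha^{\oplus m}\oplus\CC^r)$ has the integral cohomology ring of a compact K\"ahler manifold. We get $\rho$ and an isomorphism $\theta$ which identifies the lattices, with $\theta(\eta)=\lambda\eta$ and $\lambda=\pm1$. The classes $\beta_i=\theta^{-1}(\alpha_i)$ are integral and linearly independent. They lie in $\Alg^k(X_\rho)\otimes\CC$, hence in $\Alg^k(X_\rho)$.

Multiplying $\theta$ by $\lambda^j$ in degree $2j$ gives an isomorphism of even cohomology algebras which fixes $\eta$. It preserves the integral, since $X$ and $X_\rho$ have the same degree. So it preserves $\langle\,,\rangle$, and $\langle\beta_i,\beta_i\rangle=\langle\alpha_i,\alpha_i\rangle\leq K$. Thus $(\rho,\beta_1,\ldots,\beta_s)$ is a point of $\mathcal T$.

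On an irreducible component of $\mathcal T$ through this point, the $\beta_i$ extend to flat sections of the cohomology of the pulled-back family. By Step 2 and Theorem \ref{andre}, they are algebraic at every point of the component. By (\ref{gen}), some conjugate of $X$ has $s$ linearly independent algebraic classes of degree $2k$. This contradicts (\ref{dim}).
\cqfd

\begin{rema}{\rm Integral coefficients were needed only in Step 4, to place the classes $\beta_i$ in a set to which Theorem \ref{cdk} applies. We do not know whether Theorem \ref{B} remains true with the rational cohomology algebra in 3. We also do not know whether it is enough to consider simply connected $Y$, since our argument depends on pencils.}
\end{rema}

\end{document}
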